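\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}

\begin{document}

\begin{center}
{\huge\bf Lyapounov Functions of Cone Fields on Banach Manifolds: the Exact Range of the Theory.\par}
\bigskip
-----
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\textbf{Abstract.}
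Bernard and Suhr described the stable causality of cone fields on finite dimensional manifolds by means of smooth Lyapounov functions. We remove the restriction on the dimension, and determine the model spaces for which each of their three main theorems persists. The description of stable futures and of stable recurrence holds on every Hilbert manifold. The existence theorems for temporal functions, steep functions and complete Lyapounov functions, of class $C^k$ outside of the recurrent set, hold if and only if the model space is separable and has a Lipschitz $C^k$ bump function. For $k=1$, this means that its dual is separable. Smoothness across the recurrent set can always be achieved only in finite dimension.

\begin{center}-----\end{center}

\textbf{R\'esum\'e.}
Nous étendons aux variétés banachiques les théorèmes de Bernard et Suhr sur les fonctions de Lyapounov des champs de cônes, et nous déterminons les espaces modèles pour lesquels chacun d'eux subsiste.
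\end{small}

\tableofcontents
\bigskip

Conley \cite{Co} showed that chain recurrence is the only obstruction to the existence of Lyapounov functions. In space time geometry, stable causality plays the same role for time functions \cite{Ha,BeSa}. After the work of Fathi and Siconolfi \cite{FS} on continuous cone fields, Bernard and Suhr \cite{BS} united the two theories in the setting of closed cone fields. They proved that smooth Lyapounov functions determine the stable futures and the stably recurrent set, that a single such function separates all the stable classes, and that hyperbolicity amounts to the existence of a steep function. Minguzzi \cite{Mi} then characterized the existence of functions which are steep for a Lorentz--Finsler length element. Related results are in \cite{BS2,BS3,FP}.

These works concern finite dimensional manifolds. Without local compactness, the general results we know of are those of Hurley \cite{Hu} and Patr\~ao \cite{Pa}, which give continuous complete Lyapounov functions for maps and semiflows on separable metric spaces.

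We develop here the differentiable theory on Banach manifolds, and show that our hypotheses on the model space are necessary. From \cite{BS} we keep the plan of building Lyapounov functions out of trapping domains. Sard's theorem, limit curves, convolution and compact exhaustions are no longer available. Their main substitute is an infinite alternation of maxima and minima which is locally finite, a device familiar from insertion theorems in general topology \cite{To}. It serves both to smooth trapping domains and to construct steep functions.

\section{Introduction}

We fix $1\leq k\leq\infty$, a real Banach space $X\neq\{0\}$, and a metrizable $C^k$ manifold $M$ modelled on $X$. Derivatives are in the sense of Fr\'echet. We endow $M$ with a Finsler metric, that is with norms $|\cdot|_x$ defining the topology of $T_xM$ and such that, in charts, $|v|_y/|v|_x\to1$ as $y\to x$, uniformly in $v\neq0$. The definitions below do not depend on this choice. A \emph{ball at $x$} is a neighborhood of $x$ identified by a chart with an open ball of $X$, on which the Finsler norms are uniformly equivalent to the norm $\|\cdot\|$ of $X$.

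A \emph{cone field} is a set $\mC$ of nonzero tangent vectors which is invariant under multiplication by positive numbers. We set $\mC(x)=\mC\cap T_xM$ and $\mD(\mC)=\{x:\mC(x)\neq\emptyset\}$. For a ball $U$, a cone $C\subset X-\{0\}$ and $0<\eps<1$, we write
$$
\mC[U]:=\bigcup_{y\in U}\mC(y)\subset X,\qquad
C^\eps:=\{w:\|w-v\|<\eps\|v\|\text{ for some }v\in C\}.
$$

\begin{defn}
An enlargement of $\mC$ is a cone field $\mE$, open in $TM$, such that at each point there exist a ball $U$ and $\eps>0$ with $U\times\mC[U]^\eps\subset\mE$.
\end{defn}

A curve $\gamma:[0,T]\to M$, $T>0$, is \emph{$\mE$-timelike} if it is piecewise $C^1$ and its one-sided velocities belong to $\mE$. If such a curve goes from $x$ to $y$, we write $y\in\mI^+_\mE(x)$ and $x\in\mI^-_\mE(y)$. As in \cite{BS}, the \emph{stable future} and the \emph{stably recurrent set} are
$$
\mF^+(x):=\{x\}\cup\bigcap_\mE\mI^+_\mE(x),\qquad
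\mR:=\{x:x\in\mI^+_\mE(x)\text{ for all }\mE\},
$$
where $\mE$ runs over the enlargements of $\mC$. Two points of $\mR$ are in the same \emph{stable class} if each lies in the stable future of the other. We call $\mC$ \emph{stably causal} if some enlargement has no closed timelike curve.

A continuous function $\tau$ is \emph{temporal at $x$} if, on some neighborhood of $x$, it is $C^1$ and satisfies $d\tau\cdot v\geq c|v|$ for $v\in\mC$, with a constant $c>0$. Otherwise $x$ is \emph{neutral}. A real number is a \emph{strict value} if it is not the image of a neutral point. A \emph{temporal function} has no neutral point.

\begin{defn}
A Lyapounov function is a $C^k$ function which is temporal at each of its non critical points, and whose strict values are dense in $\Rm$.
\end{defn}

The condition on values, which goes back to Conley, replaces Sard's theorem. It cannot be omitted, even in the plane when $k=1$: consider Whitney's function \cite{Wh}, which is not constant on an arc of critical points, and the cone field of all nonzero vectors based on this arc.

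Our existence results apply to all cone fields. Our counterexamples are \emph{closed cone fields}, in the following sense. Each $\mC(x)$ is either $T_xM-\{0\}$ (then $x$ is \emph{singular}), or a convex cone, closed in $X-\{0\}$ and possibly empty, on which some $p\in X^*$ satisfies $p\cdot v\geq\|v\|$. Moreover, for each $x$ and $\eps$, we have $\mC[U]\subset\mC(x)^\eps$ for small balls $U$ at $x$. A continuous vector field $V$ defines such a cone field, singular at the zeros of $V$ and directed by $V$ elsewhere.

In finite dimension these are the closed cone fields of \cite{BS}, up to the zero vector. For $k=\infty$, compactness of spheres and Sard's theorem show that our Lyapounov functions are then those of \cite{BS}. By Theorem \ref{thm1} and \cite[Theorem 1]{BS}, the same is true of $\mF^+$ and $\mR$.

Two conditions on Banach spaces will appear. A \emph{bump} is a nonzero function with bounded support. If $P$ is a continuous sublinear function, we call $f$ \emph{$P$-Lipschitz} if $f(y)-f(x)\leq P(y-x)$ for all $x,y$.

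\begin{defn}
A Banach space is $k$-admissible if it is separable and has a Lipschitz $C^k$ bump. It has property $(S_k)$ if, for each continuous sublinear $P$ and each $\eps>0$, every $P$-Lipschitz function is a uniform limit of $C^k$ functions $g$ such that $dg\leq P+\eps\|\cdot\|$.
\end{defn}

The spaces $\Rm^d$, $\ell^2$, $c_0$ and $L^{2m}[0,1]$ are $\infty$-admissible. The $1$-admissible spaces are those with a separable dual \cite[Chapter II]{DGZ}.

\begin{thm}\label{thm1}
Assume that $X$ is $k$-admissible, or is a Hilbert space of any dimension, or more generally that its closed hyperplanes have property $(S_k)$. For each cone field on $M$:
\begin{itemize}
\item[(a)] $y\in\mF^+(x)$ if and only if $\tau(y)\geq\tau(x)$ for all Lyapounov functions $\tau$.
\item[(b)] $x\in\mR$ if and only if $d\tau_x=0$ for all Lyapounov functions $\tau$.
\end{itemize}
In particular, $\mR$ and the relation $\mF^+$ are closed.
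\end{thm}

\begin{thm}\label{thm2}
Assume that $X$ is $k$-admissible and that $M$ is separable. For each cone field, there exists a continuous function $\tau:M\to\Rm$ such that:
\begin{itemize}
\item[(a)] $\tau$ is $C^k$ and temporal on $M-\mR$, and $\tau(\mR)$ is nowhere dense.
\item[(b)] The stable classes are the nonempty level sets of $\tau|_\mR$.
\item[(c)] If $y\in\mF^+(x)$ then $\tau(y)\geq\tau(x)$, with equality only if $x\in\mF^+(y)$.
\end{itemize}
\end{thm}

Both are proved in Section \ref{sec-conley}. If $\tau$ is temporal, then $\{d\tau>0\}$ is an enlargement without closed timelike curves. Hence:

\begin{cor}\label{cor-temp}
Under the hypotheses of Theorem \ref{thm2}, the following are equivalent: $\mC$ is stably causal; $\mR$ is empty; there exists a $C^k$ temporal function.
\end{cor}

\subsection{Steep functions}

A \emph{length element} is a positively homogeneous function $F:\mC\to[0,\infty)$ such that $F(v)/|v|$ is bounded locally on $M$. A $C^1$ function $\tau$ is \emph{$F$-steep} if $d\tau\cdot v\geq F(v)+c|v|$ on $\mC$ near each point, for some $c>0$ depending on the point. An \emph{enlargement of $(\mC,F)$} consists of an open cone field $\mE$ and a continuous positively homogeneous $G:\mE\to[0,\infty)$ such that, on $M\times\Rm$,
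$$
\tilde\mE:=\{(v,s):v\in\mE,\ s<G(v)\}
\quad\text{is an enlargement of}\quad
\tilde\mC:=\{(v,F(v)):v\in\mC\}.
$$
Let $L(x,y)$ be the supremum of $\int G(\dot\gamma)\,dt$ over the $\mE$-timelike curves from $x$ to $y$, with $\sup\emptyset=-\infty$.

\begin{thm}\label{thm3}
Assume that $X$ is $k$-admissible and that $M$ is separable. There exists an $F$-steep $C^k$ function if and only if $(\mC,F)$ has an enlargement for which $L(x,y)<+\infty$ for all $x,y$.

In particular, there exists a $C^k$ function with $d\tau\cdot v\geq|v|$ on $\mC$ if and only if, for some enlargement of $\mC$, the timelike curves between any two given points have bounded Finsler length.
\end{thm}

For a closed cone field on a finite dimensional complete Riemannian manifold, the last condition is thus hyperbolicity, by \cite[Theorem 3]{BS}. The first part extends Minguzzi's existence theorem for stable space times \cite{Mi}. The proof is in Section \ref{sec-steep}.

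\subsection{The range of the theory}

The converse statements are proved in Section \ref{sec-final}.

\begin{thm}\label{thm4}
Consider closed cone fields on the manifold $M=X$.
\begin{itemize}
\item[(a)] The conclusion of Theorem \ref{thm1} always holds if and only if the closed hyperplanes of $X$ have property $(S_k)$. For separable $X$, this means that $X$ is $k$-admissible.
\item[(b)] For each of Theorem \ref{thm2}, Corollary \ref{cor-temp} and Theorem \ref{thm3}, the conclusion always holds if and only if $X$ is $k$-admissible.
\item[(c)] If $\dim X=\infty$, there is a Lipschitz vector field on $X$ for which no function satisfying the conclusions of Theorem \ref{thm2} is uniformly continuous near $0$. On $\ell^2$, the vector field can be taken $C^\infty$.
\end{itemize}
\end{thm}

So the global smoothness obtained in \cite[Theorem 2]{BS} characterizes finite dimensional spaces. In all other spaces, the continuity in Theorem \ref{thm2} cannot be improved to any local modulus of continuity.

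\section{Preliminaries}

\subsection{Timelike curves}

An enlargement $\mE$ of $\mC$ contains $\mC$, and $\mD(\mE)$ is an open set containing $\overline{\mD(\mC)}$. Each point of $\mD(\mE)$ is the midpoint of a short timelike segment in a chart.

\begin{lem}\label{lem-time}
Let $\mE$ be an open cone field.
\begin{itemize}
\item[(a)] The sets $\mI^\pm_\mE(x)$ are open.
\item[(b)] If $U$ is a ball, $U\times\{w_1,\dots,w_m\}\subset\mE$, and both $y$ and $y'=y+\sum w_i$ lie in $U$, then $y'\in\mI^+_\mE(y)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\gamma$ be timelike, with endpoint $y=\gamma(T)$. Take a ball $U$ at $y$ and an open set $B\ni\dot\gamma(T)$ with $U\times B\subset\mE$. Fix $h>0$ such that $\gamma(T-h)\in U$ and $(y-\gamma(T-h))/h\in B$. The segment from $\gamma(T-h)$ to any point close to $y$ is timelike. Pasts are treated in the same way.

(b) Repeat $N$ times the steps $w_1/N,\dots,w_m/N$. This polygonal curve stays within $\sum\|w_i\|/N$ of the segment $[y,y']$, hence in $U$ for large $N$.
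\end{proof}

\subsection{Partitions of unity}

We use standard techniques, see \cite{Tor,AFLR,JS}. A family of sets is \emph{discrete} if each point has a neighborhood meeting at most one of them. We say that $X$ has \emph{enough bumps} if there is a family of Lipschitz $C^k$ functions $b:X\to[0,1]$ with two properties. It is a countable union of classes, in each of which the supports form a discrete family. For each open set $O$ and $x\in O$, some $b$ is supported in $O$ and equals $1$ near $x$.

\begin{lem}\label{lem-bumps}
The space $X$ has enough bumps if it is $k$-admissible, if $X=Y\times\Rm$ where $Y$ has property $(S_k)$, or if it is a Hilbert space.
\end{lem}

\begin{proof}
In the first case, compose a bump with a real function so that it takes values in $[0,1]$ and equals $1$ on a ball. Countably many translates and dilates of it suffice.

In the second case, take a base of $Y$ which is a countable union of discrete families. For $O$ in this base and $m\geq2$, approximate $\min(1,d(\cdot,Y-O))$ and compose with a real function. This gives a Lipschitz $C^k$ function equal to $1$ where $d(\cdot,Y-O)\geq2/m$ and to $0$ where $d(\cdot,Y-O)\leq1/m$. Multiply these by the members of a countable family of bumps on $\Rm$.

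Finally let $X=\ell^2(\Gamma)$, with $\Gamma$ totally ordered. Fix a smooth $\phi:\Rm\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. For rationals $0<a<a'$, fix smooth $\theta_\pm:\Rm\to[0,1]$ with disjoint supports, such that $\theta_-(s)=1$ for $|s|\leq a$ and $\theta_+(s)=1$ for $|s|\geq a'$. For an integer $j\geq1$ and a rational vector $q$ with finite support $S$, set
$$
b(x)=\phi(j^2\|x-q\|^2)\prod_{\gamma\in S}\theta_+(x_\gamma)\prod_{\gamma\notin S}\theta_-(x_\gamma).
$$
The product is locally finite. On the support of $b$ the number of coordinates with $|x_\gamma|\geq a$ is bounded, so $b$ is Lipschitz. A class is obtained by fixing $a,a',j$ and the ordered list of nonzero coordinates of $q$. Its members have different sets $S$, so their supports are uniformly separated. Given $x$ and $j$, choose $[a,a']$ close to $0$ and containing no $|x_\gamma|$, then $q$ with support $\{\gamma:|x_\gamma|>a'\}$ and $\|x-q\|<1/j$. Then $b=1$ near $x$, and its support is within $3/j$ of $x$.
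\end{proof}

A \emph{gauge} is a positive function which is locally bounded away from zero.

\begin{lem}\label{lem-glue}
Assume that $X$ has enough bumps. Let $(U_\alpha)$ be an open cover of $M$, $\eta$ a gauge, and $S\subset M$ a finite set.
\begin{itemize}
\item[(a)] There is a locally finite $C^k$ partition of unity subordinate to $(U_\alpha)$.
\item[(b)] There is a $C^k$ function $\rho>0$ with $\rho+|d\rho|\leq\eta$.
\item[(c)] Let $\mG_\alpha\subset C^k(U_\alpha)$ be invariant under addition of constants, and let $f$ be, on each $U_\alpha$, a uniform limit of elements of $\mG_\alpha$. There is $g\in C^k(M)$ with $|g-f|\leq\eta$ and $g=f$ on $S$, such that each $dg_x$ is within $\eta(x)$ of a convex combination of the forms $dh_x$, where $h\in\mG_\alpha$ and $x\in U_\alpha$.
\end{itemize}
\end{lem}

\begin{proof}
By Stone's theorem, $M$ has an open cover which is a countable union of discrete families, and whose members $O$ are so small that $\bar O$ lies in a ball and in some $U_\alpha$, that $O$ contains at most one point of $S$, and that $\inf_O\eta>0$. For each $O$, take the bumps supported in $O$ and extend them by zero. Sort them according to the family of $O$, the class of the bump, and an integer bound on its differential. We obtain functions $b_i$, $i\in I_1\sqcup I_2\sqcup\cdots$, whose supports form a discrete family in each $I_n$. The function $\beta_n=\sum_{i\in I_n}b_i$ has bounded differential, and near each point some $\beta_n$ equals $1$. So
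$$
\lambda_i:=b_i\prod_{j<n}(1-\beta_j),\qquad i\in I_n,
$$
is a locally finite partition of unity, and each $d\lambda_i$ is bounded. This proves (a).

For $i\in I_n$, let $\eta_i>0$ be a lower bound of $\eta$ on the support of $\lambda_i$, and let $a_i=2^{-n}\eta_i/(1+\sup|d\lambda_i|)$. Then $\sum a_i(\lambda_i+|d\lambda_i|)\leq\eta$, and $\rho=\sum a_i\lambda_i$ proves (b).

For (c), choose $U_{\alpha(i)}$ containing the support of $\lambda_i$, and $g_i\in\mG_{\alpha(i)}$ with $|g_i-f|\leq a_i$. Adjusting a constant, we can require $g_i=f$ at the point of $S$ in this support, if there is one. The function $g=\sum\lambda_ig_i$ is suitable, because
$dg=\sum\lambda_i\,dg_i+\sum(g_i-f)\,d\lambda_i$.
\end{proof}

\section{Direct Lyapounov theory}

A function $\varphi$, defined near $x$ and with values in a totally ordered set, is called \emph{increasing at $x$} if there exist a ball $U$ at $x$ and $\eps>0$ such that
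\begin{equation}\label{eq-inc}
y,y'\in U,\quad y'-y\in\mC[U]^\eps\quad\Longrightarrow\quad\varphi(y')>\varphi(y).
\end{equation}
Suppose that $\varphi$ is real and $K$-Lipschitz on a ball $U$, and that
\begin{equation}\label{eq-crit}
\varphi(y+v)\geq\varphi(y)+c\|v\|\qquad\text{for }y,\ y+v\in U,\ v\in\mC[U].
\end{equation}
Then \eqref{eq-inc} holds on a smaller ball for $\eps<c/K$. In particular, a function which is temporal at $x$ is increasing at $x$. If $\mC$ is closed, it is enough, for the same reason, to have \eqref{eq-crit} for $v\in\mC(x)$.

\begin{lem}\label{lem-barrier}
(a) Let $\varphi:M\to\Rm$ be continuous, and increasing at each point of $\varphi^{-1}(a)$. Then $\varphi^{-1}(a)$ is disjoint from $\mR$, and $\{\varphi>a\}$ contains the stable futures of its points.

(b) If a function is increasing at each point of $\overline{\mD(\mC)}$, then $\mC$ is stably causal.
\end{lem}

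\begin{proof}
Let $\mE_0$ be the union of the sets $U\times\mC[U]^\eps$ given by \eqref{eq-inc} at the points considered. If the one-sided velocities of $\gamma$ at time $t$ belong to $\mE_0$, then
\begin{equation}\label{eq-cross}
\varphi(\gamma(t-h))<\varphi(\gamma(t))<\varphi(\gamma(t+h))
\end{equation}
for small $h>0$, with only one inequality at an endpoint.

For (a), add to $\mE_0$ all nonzero vectors based in $\{\varphi\neq a\}$. This is an enlargement. By \eqref{eq-cross}, a timelike curve starting in $\{\varphi\geq a\}$ lies in $\{\varphi>a\}$ at all later times.

In case (b), $\mE_0$ is an enlargement. For a timelike $\gamma:[0,T]\to M$, the set of times with $\varphi(\gamma(t))>\varphi(\gamma(0))$ is nonempty. By \eqref{eq-cross} it contains its supremum, which must be $T$. So $\gamma$ is not closed.
\end{proof}

\begin{prop}\label{prop-direct}
Assume that $X$ has a Lipschitz $C^k$ bump. Let $\tau$ be a continuous function whose strict values are dense. Then all points of $\mR$ are neutral. If $y\in\mF^+(x)$ and $y\neq x$, then $\tau(y)\geq\tau(x)$, with equality only if $x$ and $y$ are both neutral.
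\end{prop}

\begin{proof}
If $\tau(y)<\tau(x)$, Lemma \ref{lem-barrier}, applied to a strict value between them, gives $y\notin\mF^+(x)$.

Suppose that $\tau$ is temporal at $x$. Take a $C^k$ function $\beta$ with bounded differential and small support, such that $\beta(x)=1$. For small $|s|$, the function $\tau+s\beta$ is temporal on this support, so it has the same strict values as $\tau$. Choosing $s$ such that $\tau(x)+s$ is one of them, we get $x\notin\mR$. If $y\in\mF^+(x)-\{x\}$, we take $\beta(y)=0$ and $s>0$, and get $\tau(y)\geq\tau(x)+s$. The case where $\tau$ is temporal at $y$ is symmetric.
\end{proof}

\section{Smoothing}

Following \cite{BS}, an open set $A$ is a \emph{trapping domain} if $\mI^+_\mE(A)\subset A$ for some enlargement $\mE$. A \emph{step function} is a $C^k$ function $\tau:M\to[-1,1]$ which is temporal at each point where $|\tau|<1$. Its other points are extrema, so it is a Lyapounov function. This section proves two statements.

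\begin{prop}\label{prop-S}
Hilbert spaces and $k$-admissible spaces have property $(S_k)$.
\end{prop}

Both classes pass to closed hyperplanes, so the last hypothesis of Theorem~\ref{thm1} is indeed the most general one.

\begin{prop}\label{prop-step}
Assume that the closed hyperplanes of $X$ have property $(S_k)$. Let $A$ be a trapping domain, let $Z_+\subset A$ and $Z_-\subset M-\bar A$ be closed in $M$, and let $S\subset\partial A$ be finite. There is a step function equal to $\pm1$ on $Z_\pm$ and to $0$ on $S$.
\end{prop}

\subsection{Lipschitz functions}

Approximations which almost preserve the Lipschitz constant are known on several classes of spaces, see \cite{LL,AFLR,DM,Jo,Wa}. We need them for every $P$ and every admissible space, and we include a proof. It reduces to two assertions:
\begin{itemize}
\item[(A)] There is $\Lambda$ such that each $1$-Lipschitz function is a uniform limit of $\Lambda$-Lipschitz $C^k$ functions.
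\item[(B)] Each $P$-Lipschitz function is a uniform limit of $C^1$ functions with $dg\leq P$.
\end{itemize}
Indeed, by (B) it is enough to approximate a $C^1$ function $f$ with $df\leq P$. On a small ball at $x$, the function $f-df_x$ is $\eps/(2\Lambda)$-Lipschitz. Extend it to the whole space with the same constant and apply (A). On this ball, $f$ is then a uniform limit of $C^k$ functions with $dg\leq P+\frac\eps2\|\cdot\|$. Lemma \ref{lem-glue}(c) gives $(S_k)$.

For $k$-admissible spaces, (A) is a theorem of H\'ajek and Johanis \cite{HJ}. For Hilbert spaces, (B) follows from the theorem of Lasry and Lions \cite{LL}: the functions
$$
x\longmapsto\sup_z\inf_y\Big(f(y)+\frac{\|z-y\|^2}{2\lambda}-\frac{\|z-x\|^2}{\lambda}\Big)
$$
are $C^1$ and converge uniformly to $f$ as $\lambda\to0$. This is stated there for bounded uniformly continuous $f$. For Lipschitz $f$ the formula only involves points at bounded distance from $x$, so truncation reduces to that case. These functions are $P$-Lipschitz, as suprema of infima of translates of $f$ plus constants. The next two lemmas complete the proof of Proposition \ref{prop-S}.

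\begin{lem}
Assertion (B) holds if $X$ is $k$-admissible.
\end{lem}

\begin{proof}
The dual is separable, so $X$ has an equivalent norm whose dual norm $N$ is locally uniformly rotund \cite[Chapter II]{DGZ}. This means that $2N(\xi)^2+2N(\xi_n)^2-N(\xi+\xi_n)^2\to0$ implies $\xi_n\to\xi$. The set $K=\{\xi\in X^*:\xi\leq P\}$ is convex and weak$^*$ compact. Put
$$
q(x)=\sup_KN^2+\max_{\xi\in K}\Phi_x(\xi),\qquad\Phi_x(\xi)=\xi\cdot x-N(\xi)^2.
$$
Then $q\geq P$. Let $\xi(x)$ be the unique maximizer. If $x_n\to x$, $\xi_n=\xi(x_n)$ and $\xi=\xi(x)$, then $\Phi_x(\xi_n)\to\Phi_x(\xi)$, so that
$$
0\leq2N(\xi)^2+2N(\xi_n)^2-N(\xi+\xi_n)^2
=4\Phi_x\big(\tfrac{\xi+\xi_n}2\big)-2\Phi_x(\xi)-2\Phi_x(\xi_n)\longrightarrow0.
$$
Thus $x\mapsto\xi(x)$ is continuous. Since $\xi(x)\cdot h\leq q(x+h)-q(x)\leq\xi(x+h)\cdot h$, the function $q$ is $C^1$, with $dq\in K$.

Let $f$ be $P$-Lipschitz and $\delta>0$. Replacing $q$ by $tq(\cdot/t)$ with $t$ small, we can assume that $q<\delta$ on a ball $B(0,r)$. Let $(x_n)_{n\geq1}$ be a dense sequence, and
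$$
\ell_n(x)=f(x_n)-q(x_n-x)+2\delta,\qquad u_n(x)=f(x_n)+q(x-x_n)-2\delta.
$$
These functions have differentials in $K$, and
\begin{equation}\label{eq-lu}
\ell_n\leq f+2\delta\ \text{ and }\ u_n\geq f-2\delta\ \text{ on }X,\qquad
\ell_n>u_n+2\delta\ \text{ on }B_n:=B(x_n,r).
\end{equation}
Set $\delta_n=2^{-n}\delta$. Take smooth $1$-Lipschitz functions $\mu_n$ with $|t|\leq\mu_n(t)\leq|t|+\delta_n$, and $\mu_n(t)=|t|$ for $|t|\geq\delta_n$. They define regularized maxima and minima
$$
a\vee_nb=\tfrac12\big(a+b+\mu_n(a-b)\big),\qquad a\wedge_nb=\tfrac12\big(a+b-\mu_n(a-b)\big),
$$
whose two partial derivatives are nonnegative with sum $1$. Hence the operator $T_nh:=\ell_n\vee_n(u_n\wedge_nh)$ preserves the $C^1$ functions with differential in $K$. Consider
$$
g_n:=T_1T_2\cdots T_{n-1}\ell_n.
$$
On $B_n$ we have $T_nh=\ell_n$ for every $h$, so $g_m=g_n$ on $B_n$ for $m\geq n$. The balls $B_n$ cover $X$. The limit $g$ of this locally stationary sequence is therefore $C^1$, with $dg\in K$.

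By \eqref{eq-lu}, if $|h-f|\leq b$ at a point and $b\geq2\delta$, then $|T_jh-f|\leq b+\delta_j$ at this point. Since $|\ell_n-f|\leq2\delta$ on $B_n$, we obtain $|g-f|\leq3\delta$.
\end{proof}

\begin{lem}
Assertion (A) holds in $X=\ell^2(\Gamma)$ with $k=\infty$.
\end{lem}

\begin{proof}
We adapt the truncation of coordinates of Moulis \cite{Mo}, ordering the coordinates by size. Let $\psi$ be smooth, even, nondecreasing on $[0,\infty)$, equal to $s^2$ on $[0,1]$ and constant on $[2,\infty)$. For some $C$, we have $\psi(s)\leq C\min(s^2,1)$ and $\psi'(s)^2+|s\psi'(s)|\leq C\psi(s)$. For $t\neq0$, let
$$
m(x,t)=t^2\sum_\gamma\psi(x_\gamma/t).
$$
Locally, all but finitely many terms equal $x_\gamma^2$, so $m$ is smooth. We have
\begin{equation}\label{eq-m}
\|\partial_xm\|^2\leq Cm,\quad|t\partial_tm|\leq(2+C)m,\quad
\sum_{|x_\gamma|\leq|t|}x_\gamma^2\leq m\leq C\sum_\gamma\min(x_\gamma^2,t^2).
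\end{equation}
Let $\chi:\Rm\to[0,1]$ be smooth, null on $(-\infty,1/2]$ and equal to $1$ on $[1,\infty)$. Define $\Psi(x)_\gamma=\chi(m(x,x_\gamma))\,x_\gamma$, with the value $0$ if $x_\gamma=0$. By \eqref{eq-m}, $m(x,t)\to0$ as $(x,t)\to(x^0,0)$. So, near each $x^0$, the map $\Psi$ kills all coordinates below some fixed size. It is thus smooth, and locally takes values in a finite dimensional subspace.

Let $J$ be the set of $\gamma$ with $x_\gamma\neq0$ and $m(x,x_\gamma)\leq1$. Applying \eqref{eq-m} to the largest of these coordinates gives $\sum_Jx_\gamma^2\leq1$. Hence $\|\Psi(x)-x\|\leq1$. In the formula
$$
(d\Psi_x\cdot h)_\gamma=(\chi+\chi'x_\gamma\partial_tm)\,h_\gamma+\chi'x_\gamma\,\partial_xm\cdot h,
$$
the factor $\chi'$ vanishes outside of $J$. By \eqref{eq-m}, $\|d\Psi\|$ is bounded by a constant $\Lambda_0$.

If $f$ is $1$-Lipschitz, then $f(r\Psi(\cdot/r))$ is within $r$ of $f$. Mollifying $f$ on finite dimensional subspaces shows that this function is locally a uniform limit of smooth $\Lambda_0$-Lipschitz functions. Lemma \ref{lem-glue}(c) gives (A) with $\Lambda=\Lambda_0+1$.
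\end{proof}

\subsection{Local structure of trapping domains}

Until the end of Section \ref{sec-ex}, the closed hyperplanes of $X$ have property $(S_k)$. A function is \emph{tame on an open set $U$} if, for some $c>0$, it is a uniform limit on $U$ of $C^k$ functions satisfying $dg\cdot v\geq c|v|$ on $\mC$. It is \emph{tame at $x$} if it is tame on a neighborhood of $x$.

\begin{lem}\label{lem-tame}
Let $f$ be tame at each point of an open set $W$, let $\eta$ be a gauge on $W$, and let $S\subset W$ be finite. There exist $h\in C^k(W)$ and a gauge $c$ on $W$ such that $|h-f|\leq\eta$, $h=f$ on $S$, and $dh_x\cdot v\geq c(x)|v|$ for $v\in\mC(x)$.
\end{lem}

\begin{proof}
Take a locally finite cover of $W$ by open sets $U_\alpha$ on which $f$ is tame, with constants $c_\alpha$. Then $c(x)=\frac12\min\{c_\alpha:x\in U_\alpha\}$ is a gauge. Apply Lemma \ref{lem-glue}(c) with the gauge $\min(\eta,c)$.
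\end{proof}

A \emph{defining function} of $A$ on an open set is a continuous function which is positive on $A$, null on $\partial A$ and negative outside of $\bar A$.

\begin{lem}\label{lem-def}
If $A$ is a trapping domain and $x\in\partial A$, then $A$ has a tame defining function on some ball at $x$.
\end{lem}

\begin{proof}
Let $\mE$ be an enlargement with $\mI^+_\mE(A)\subset A$, and $U$ a ball at $x$ with $U\times\mC[U]^\eps\subset\mE$. If $\mC[U]$ is empty, every continuous function is tame on $U$, by partitions of unity. We then take $d(\cdot,U-A)-d(\cdot,U\cap A)$.

Otherwise, let $\Omega$ be the open convex cone of finite sums of elements of $\mC[U]^\eps$, and let $B=(A\cap U)+\Omega\subset X$. This set is open, and $B+\Omega\subset B$. By Lemma \ref{lem-time}(b), and because $A$ is open, $B\cap U=A\cap U$. In particular $B\neq\emptyset$ and $x\notin B$.

Fix a unit vector $e\in\Omega$, and $r>0$ such that $te+w\in\Omega$ whenever $t>0$ and $\|w\|\leq rt$. For each $y\in X$, the set $\{t:y-te\in B\}$ is open and contains, with each number, all smaller ones. It is nonempty since $B\neq\emptyset$, and bounded above since $x\notin B$. Let $\sigma(y)$ be its supremum. Then
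$$
B=\{\sigma>0\},\qquad\sigma(y+te)=\sigma(y)+t,\qquad\sigma(y+w)\geq\sigma(y)\ \text{ for }w\in\Omega.
$$
It follows that $\sigma$ is $1/r$-Lipschitz, and is a defining function of $A$ on $U$. It is $P$-Lipschitz for the continuous sublinear function
$$
P(w)=\sup_{y\in X,\,t>0}\frac{\sigma(y+tw)-\sigma(y)}t,
$$
which satisfies $P(w+te)=P(w)+t$. For $v\in\mC[U]$ we have $v-\frac\eps2\|v\|e\in\Omega$, hence $P(-v)\leq-\frac\eps2\|v\|$.

Write $X=Y\oplus\Rm e$, apply $(S_k)$ to $\sigma|_Y$, and extend the approximations by $g(y+te)=g(y)+t$. We find that $\sigma$ is a uniform limit of $C^k$ functions with $dg\leq P+\frac\eps4\|\cdot\|$. These satisfy $dg\cdot v\geq\frac\eps4\|v\|$ for $v\in\mC[U]$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-step}}

Cover $\partial A$ by balls, disjoint from $Z_+\cup Z_-$, which carry tame defining functions $\sigma_i$. With a partition of unity on their union $W$, form the defining function $\sigma=\sum\lambda_i\sigma_i$.

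This function is tame at each $x\in\partial A$. Indeed, near $x$ the sum only involves the finitely many $i$ for which $x$ is in the support of $\lambda_i$. Let $c_0$ be a tameness constant common to these $\sigma_i$. Since $\sigma_i(x)=0$, we have $\sum|\sigma_i||d\lambda_i|\leq c_0/4$ on a neighborhood of $x$ where the $d\lambda_i$ are bounded. For all sufficiently close approximations $g_i$ of $\sigma_i$, the function $g=\sum\lambda_ig_i$ satisfies $dg\cdot v\geq c_0|v|/2$ on $\mC$ over this neighborhood.

We shrink $W$ so that $\sigma$ is tame at all its points, and choose an open set $W'$ with $\partial A\subset W'\subset\overline{W'}\subset W$. The function $\eta$ equal to $1$ on $W'$ and to $|\sigma|/2$ on $W-W'$ is a gauge on $W$. Let $h$ and $c$ be given by Lemma \ref{lem-tame} for $\sigma$, $\eta$ and $S$. By Lemma \ref{lem-glue}(b), there is a positive $\rho\in C^k(W)$ with $\rho\leq\eta$ and $|d\rho|\leq c/2$.

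We conclude as in \cite[Proposition 5.1]{BS}. Let $\phi$ be smooth and odd, equal to $1$ on $[1,\infty)$, with $\phi'>0$ on $]-1,1[$. Set $\tau=\phi(h/\rho)$ on $W$. On $W-W'$, the function $h$ has the sign of $\sigma$, and $|h|\geq\eta\geq\rho$. So $\tau$ extends to a $C^k$ function on $M$, equal to $1$ on $A-W'$ and to $-1$ on $M-(A\cup W')$. It takes the required values on $Z_\pm$ and $S$. Where $|\tau|<1$ we have $|h|<\rho$, and for $v\in\mC$,
$$
d\tau\cdot v=\frac{\phi'(h/\rho)}\rho\Big(dh\cdot v-\frac h\rho\,d\rho\cdot v\Big)\geq\frac{c\,\phi'(h/\rho)}{2\rho}\,|v|.
$$
Thus $\tau$ is a step function.\qed

\section{Existence of Lyapounov functions}\label{sec-ex}

\subsection{Conley theory}\label{sec-conley}

Theorem \ref{thm1} follows from Proposition \ref{prop-direct} and the next statement.

\begin{prop}\label{prop-sep}
(a) If $y\notin\mF^+(x)$, there is a step function with $\tau(y)<\tau(x)$.

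(b) If $x\notin\mR$, there is a step function with $\tau(x)=0$ and $d\tau_x\neq0$.
\end{prop}

\begin{proof}
If $x\notin\overline{\mD(\mC)}$, every $C^k$ function $M\to[-1,1]$ which equals $-1$ outside of a small neighborhood of $x$ is a step function, and both claims follow. Assume now that $x\in\overline{\mD(\mC)}$. For each enlargement $\mE$, the set $A=\mI^+_\mE(x)$ is a trapping domain with $x\in\bar A$.

For (a), choose $\mE$ with $y\notin A$. Proposition \ref{prop-step} gives a step function with $\tau(x)\geq0\geq\tau(y)$. If both values vanish, we raise $\tau$ slightly near $x$, as in the proof of Proposition \ref{prop-direct}.

For (b), choose $\mE$ with $x\notin A$, and take $S=\{x\}$. The resulting function is temporal at $x$. So $|d\tau|$ is bounded away from zero on $\mD(\mC)$ near $x$, and $d\tau_x\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The conditions $\tau(y)<\tau(x)$ and $|\tau(x)|<1$ are open, and all subsets of $M$ and $M\times M$ are Lindel\"of. So there is a sequence $(\tau_i)_{i\geq1}$ of step functions with two properties: if $y\notin\mF^+(x)$, then $\tau_i(y)<\tau_i(x)$ for some $i$; if $x\notin\mR$, then $|\tau_i(x)|<1$ for some $i$.

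The function $\sigma=\sum3^{-i}\tau_i$ is continuous. It is tame at each $x\notin\mR$, as one sees from its partial sums: one term is temporal at $x$, and all the others have nonnegative differentials on $\mC$. The set $\mR$ is closed by Theorem \ref{thm1}. Lemma \ref{lem-tame} gives a $C^k$ temporal function $\tau$ on $M-\mR$ with $|\tau-\sigma|\leq\min(1,d(\cdot,\mR))$, where $d$ is a distance defining the topology. We extend it continuously by $\tau=\sigma$ on $\mR$.

On $\mR$ each $\tau_i$ equals $\pm1$, by Proposition \ref{prop-direct}. The map $(s_i)\mapsto\sum3^{-i}s_i$ is injective on sequences of signs, and its image is a Cantor set. This proves (a). It also shows that two points of $\mR$ have the same value of $\tau$ if and only if all the $\tau_i$ agree on them, which gives (b). Finally, Proposition \ref{prop-direct} applies to $\tau$. It gives the inequality in (c), and shows that equality with $x\neq y$ forces $x,y\in\mR$. We then use (b).
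\end{proof}

In finite dimension, smaller weights make the series converge in $C^k_{loc}$, and one finds again \cite[Theorem 2]{BS}.

\subsection{Steep functions}\label{sec-steep}

We prove Theorem \ref{thm3}. If $\tau$ is $F$-steep, then $\tau(x)$ and $\tau(x)-z$ are temporal functions for $\tilde\mC$ on $M\times\Rm$. So $\mE=\{d\tau>0\}$ and $G=d\tau$ form an enlargement, for which $L(x,y)\leq\tau(y)-\tau(x)$.

Conversely, let $(\mE,G)$ be an enlargement with $L<+\infty$. The set $N=\mD(\mE)$ is an open neighborhood of $\overline{\mD(\mC)}$. We start with a possibly discontinuous function, of the kind obtained in \cite{RW} for Lorentzian manifolds.

\begin{lem}
There is a locally bounded $f:N\to\Rm$ such that
\begin{equation}\label{eq-rough}
f(y)\geq f(x)+L(x,y)\qquad\text{for }y\in\mI^+_\mE(x).
\end{equation}
\end{lem}

\begin{proof}
Cover $N$ by countably many open sets $D_n=\mI^+_\mE(a_n)\cap\mI^-_\mE(b_n)$, with $a_n,b_n\in N$. The functions $\ell_n=L(a_n,\cdot)<+\infty$ and $u_n=-L(\cdot,b_n)>-\infty$ satisfy \eqref{eq-rough}, by concatenation of curves. So does
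$$
f:=\sup_n\,\min(\ell_n,u_1,\dots,u_n).
$$
On $D_m$, both $\ell_m$ and $u_m$ are finite, hence
$$
-\infty<\min(\ell_m,u_1,\dots,u_m)\leq f\leq\max(\ell_1,\dots,\ell_{m-1},u_m)<+\infty.
$$
Thus $f$ is finite, and \eqref{eq-rough} gives $f(a_m)\leq f\leq f(b_m)$ on $D_m$.
\end{proof}

We now work in $N\times\Rm$, following the product trick of Minguzzi \cite{Mi}. Instead of taking a level set, we will integrate along the fibers. The model space $X\times\Rm$ is $k$-admissible. By \eqref{eq-rough}, the set $\{z<f(x)\}$ contains its $\tilde\mE$-future. Since futures are open, its interior $A$ is a trapping domain for $\tilde\mC$.

Choose a continuous function $b>|f|+1$ on $N$. The closed set $\{z\leq-b(x)\}$ is contained in $A$, and $\{z\geq b(x)\}$ is disjoint from $\bar A$. By Proposition \ref{prop-step}, there is a step function $\Theta$ for $\tilde\mC$, equal to $1$ on the first set and to $-1$ on the second. The integral
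$$
\tau(x)=\frac12\int_{-R}^R\Theta(x,z)\,dz
$$
does not depend on $R\geq b(x)$, and defines a $C^k$ function on $N$. Since $\int\partial_z\Theta\,dz=-2$, we have, for $v\in\mC(x)$,
$$
d\tau_x\cdot v-F(v)=\frac12\int_{-R}^Rd\Theta_{(x,z)}\cdot(v,F(v))\,dz.
$$
The integrand is nonnegative. Each fiber contains a zero of $\Theta$, and on a product neighborhood of this zero the integrand is at least $c|v|$ for some $c>0$. So $\tau$ is $F$-steep on $N$. We multiply it by a $C^k$ function supported in $N$ and equal to $1$ near $\overline{\mD(\mC)}$, and obtain an $F$-steep function on $M$.

For the last assertion of the theorem, note that $(\mE,2|\cdot|)$ is an enlargement of $(\mC,|\cdot|)$ whenever $\mE$ is an enlargement of $\mC$. Conversely, if $d\tau\cdot v\geq|v|$ on $\mC$, then $\{d\tau\cdot v>|v|/2\}$ is an enlargement, and its timelike curves from $x$ to $y$ have length at most $2(\tau(y)-\tau(x))$.\qed

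\section{Final results: necessity of the hypotheses}\label{sec-final}

It remains to prove the necessity statements and point (c) of Theorem \ref{thm4}. We write $X=Y\times\Rm$, where $Y$ is a closed hyperplane, with the norm $\|(w,s)\|=\max(\|w\|,|s|)$. Points are denoted by $(y,z)$ and vectors by $(w,s)$, and $\hat u=u/\|u\|$. The origin is tacitly removed from all cones.

\subsection{Smoothness of the model space}

\begin{lem}\label{lem-graph}
Let $P$ be continuous and sublinear on $Y$, and assume that each $\mC(x)$ contains $\{s\geq P(w)\}$. Let $\tau$ be a Lyapounov function and $a\in\tau(X)$ a strict value. Then $\tau^{-1}(a)$ is the graph of a function $g\in C^k(Y)$, and $dg_y\cdot w<s$ for all $(w,s)\in\mC(y,g(y))$.
\end{lem}

\begin{proof}
We have $d\tau\geq0$ on $\mC$. So if $\tau(y_0,z_0)=a$, then
$$
\tau\big(y,z_0-P(y_0-y)\big)\leq a\leq\tau\big(y,z_0+P(y-y_0)\big)
$$
for all $y$. Moreover $\partial_z\tau\geq0$, with strict inequality on $\tau^{-1}(a)$. Each vertical line thus meets this level exactly once. We conclude by the implicit function theorem, which gives $dg=-\partial_y\tau/\partial_z\tau$.
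\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}(a)]
Let $f$ be $P$-Lipschitz on $Y$, and let $\delta,\eps>0$. Consider the closed cone field which is singular on the two sets $Z_\pm=\{\pm(z-f(y))\geq\delta\}$, and equal to $\{s\geq P(w)+\eps\|w\|\}$ elsewhere. On this last cone, $s-P(w)\geq c\|(w,s)\|$ for some $c>0$. By \eqref{eq-crit}, the function $z-f(y)$ is increasing at each of its zeros. By Lemma \ref{lem-barrier}, no point of $Z_-$ is in the stable future of a point of $Z_+$.

Lyapounov functions are critical on $Z_\pm$. They are thus constant on each of these sets, which are closures of connected open sets. If Theorem \ref{thm1} holds, one of them is larger on $Z_+$ than on $Z_-$. Lemma \ref{lem-graph}, applied to an intermediate strict value, gives $g\in C^k(Y)$ with $|g-f|<\delta$ and $dg\leq P+\eps\|\cdot\|$. This is $(S_k)$. The assertion on separable spaces follows from Lemma \ref{lem-bumps} and Proposition \ref{prop-S}.
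\end{proof}

Theorem \ref{thm4}(b) results from the next two propositions.

\begin{prop}
If the conclusion of Theorem \ref{thm2}, Corollary \ref{cor-temp} or Theorem \ref{thm3} holds for all closed cone fields on $X$, then $X$ has a Lipschitz $C^k$ bump.
\end{prop}

\begin{proof}
Let $Q=\{s\geq3\|w\|\}$. Let $\mC(y,z)$ be $Q$ if $\|y\|<1$, and the convex cone generated by $Q$ and $(\hat y,-1)$ if $\|y\|\geq1$. If $\xi\in Y^*$ is a unit form with $\xi\cdot\hat y=1$, then $s+2\xi\cdot w\geq\|(w,s)\|/3$ on this cone. It follows that $\mC$ is a closed cone field.

The $3$-Lipschitz function $\varphi=z+2\|y\|$ increases by at least $\|q\|/3$ under a translation by $q\in Q$. Since $\|y+t\hat y_0\|\geq\|y\|+t(1-\|\hat y-\hat y_0\|)$, it increases by at least $t/2$ under a translation by $t(\hat y_0,-1)$, $t>0$, when $y$ is close to $y_0\neq0$. So at each point there exist $U$ and $\eps$ for which \eqref{eq-inc} holds, the increment of $\varphi$ being at least a quarter of the distance between the two points. The union of the sets $U\times\mC[U]^\eps$ is an enlargement, whose timelike curves from $x$ to $x'$ have length at most $4(\varphi(x')-\varphi(x))$. In particular, none of them is closed.

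Each of the three statements therefore provides a $C^k$ temporal function. Lemma \ref{lem-graph} gives a $3$-Lipschitz function $g\in C^k(Y)$ with $dg_y\cdot\hat y<-1$ for $\|y\|\geq1$. Hence $g(y)\leq g(0)+4-\|y\|$. If $\phi$ is a smooth bump on $\Rm$ with $\phi(0)=1$, then $\phi(g(y)-g(0))\phi(z)$ is a Lipschitz $C^k$ bump on $X$.
\end{proof}

\subsection{Separability}

\begin{prop}
If $X$ is not separable, it carries a stably causal closed cone field without temporal function, and a closed cone field for which the conclusion of Theorem \ref{thm3} fails.
\end{prop}

\begin{proof}
By Riesz's lemma, there are unit vectors $y_\alpha\in Y$, indexed by the countable ordinals, each at distance at least $1/2$ from the span of the previous ones. Removing the terms one by one from the top, we get
\begin{equation}\label{eq-coord}
\max|a_i|\leq30\,\Big\|\sum_{i=1}^4a_iy_{\alpha_i}\Big\|\qquad\text{for }\alpha_1<\dots<\alpha_4.
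\end{equation}
So the union $K$ of the segments $[y_\alpha,y_\beta]$ is closed, and its barycentric coordinates are well defined and $30$-Lipschitz. We set $r=10^{-4}$.

\medskip\noindent\emph{First example.}
For $\alpha<\beta$, consider the arc
$$
\gamma_{\alpha\beta}(t)=\big((1-t)y_\alpha+ty_\beta,\ \sin2\pi t\big),\qquad0\leq t\leq1.
$$
The union of these arcs is closed. Let $\mC$ be directed by $\dot\gamma_{\alpha\beta}$ at their interior points, equal to $\{s\geq\|w\|\}$ at the points $(y_\alpha,0)$, and empty elsewhere. The velocity $\dot\gamma_{\alpha\beta}(t)$ lies in this last cone for $t\leq1/8$ and for $t\geq7/8$, so $\mC$ is a closed cone field. A temporal function would give a strictly increasing map $\alpha\mapsto\tau(y_\alpha,0)$ from $\omega_1$ to $\Rm$, which is impossible.

We check stable causality. Let $V_\alpha\subset Y$ be the open $r$-neighborhood of the set of points of $K$ whose coordinate of index $\alpha$ is at least $15/16$. Let $W_{\alpha\beta}$ be the open $r$-neighborhood of $\{(1-t)y_\alpha+ty_\beta:1/16\leq t\leq15/16\}$. Let $p=p_{\alpha\beta}$ be a $2$-Lipschitz affine function with $p(y_\alpha)=0$ and $p(y_\beta)=1$. By \eqref{eq-coord}, the only overlaps among these sets are $V_\alpha\cap W_{\alpha\beta}$, where $p<1/8$, and $V_\beta\cap W_{\alpha\beta}$, where $p>7/8$. We can therefore define $\varphi(y,z)=(\alpha,0,z)$ for $y\in V_\alpha$, and, for $y\in W_{\alpha\beta}$,
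$$
\varphi(y,z)=\begin{cases}
(\alpha,0,z)&\text{if }p(y)\leq1/8,\\
(\alpha,1,p(y))&\text{if }1/8<p(y)<7/8,\\
(\beta,0,z)&\text{if }p(y)\geq7/8.
\end{cases}
$$
We order the triples lexicographically. At $\gamma_{\alpha\beta}(t)$, the function $p$ is temporal if $0<t<1$, and $z$ is temporal if $t\leq1/8$ or $t\geq7/8$. So $\varphi$ is increasing at each point of the arcs, and Lemma \ref{lem-barrier}(b) applies.

\medskip\noindent\emph{Second example.}
Now $\alpha$ runs over the even countable ordinals and $\beta$ over the odd ones. Let $\Sigma$ be the union of the segments from $(y_\alpha,0)$ to $(y_\beta,1)$. It is closed. Let $\mC=\{2s\geq\|w\|\}$ on $\Sigma$, let $\mE=\{s>0\}$ on the open $r$-neighborhood $N$ of $\Sigma$, and let both be empty elsewhere. By \eqref{eq-coord}, $N\cap\{z<3/4\}$ is a disjoint union of open sets $N_\alpha$, one for each initial vertex. Likewise $N\cap\{z>1/4\}$ is a disjoint union of open sets $N^\beta$.

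Choose integers $n(\alpha,\beta)\geq0$ such that $n(\cdot,\beta)$ is injective on $\{\alpha<\beta\}$. Let $\chi\geq0$ be continuous, with integral $1$ and support in $]1/4,3/4[$. Set $F=n(\alpha,\beta)\chi(z)s$ over $N_\alpha\cap N^\beta$, $F=0$ elsewhere, and $G=F+s$. Then $(\mE,G)$ is an enlargement of $(\mC,F)$. Since $z$ increases along timelike curves, a curve meeting $N_\alpha\cap N^\beta$ starts in $N_\alpha$ and ends in $N^\beta$. Its endpoints determine $\alpha$ and $\beta$, so $L<+\infty$.

An $F$-steep function would satisfy $n(\alpha,\beta)\leq\tau(y_\beta,1)-\tau(y_\alpha,0)$. For some $m$, we would have $|\tau(y_\alpha,0)|\leq m$ for uncountably many $\alpha$, and $|\tau(y_\beta,1)|\leq m$ for uncountably many $\beta$. One of these $\beta$ exceeds infinitely many of these $\alpha$. This contradicts the injectivity of $n(\cdot,\beta)$.
\end{proof}

\subsection{Regularity on the stably recurrent set}

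\begin{proof}[Proof of Theorem \ref{thm4}(c)]
Take a $1/2$-separated sequence $(e_j)_{j\geq1}$ in the unit sphere of $X$. On this sphere, the function
$$
\theta(u)=\min\Big(\frac12,\ \inf_j\big(\|u-e_j\|+1/j\big)\Big)
$$
is Lipschitz and positive, with infimum zero. For $n\geq1$, consider the shells
\begin{align*}
O_n&=\{x\neq0:2^{-n}<\|x\|<2^{-n}(1+\theta(\hat x))\},\\
Z_n&=\{x\neq0:2^{-n-1}(1+\theta(\hat x))\leq\|x\|\leq2^{-n}\}.
\end{align*}
Let $O=\bigcup O_n$ and $V(x)=d(x,X-O)\,x$. This vector field is Lipschitz. In $\ell^2$, we can replace $d(\cdot,X-O)$ by a smooth nonnegative function which is positive exactly on $O$, namely a rapidly convergent sum of bumps with all derivatives bounded. This does not change the cone field.

No point of $O$ is stably recurrent. Indeed, each point of $O_n$ lies on the level $\{\varphi=2^{-n}\}$ of a Lipschitz function $\varphi(x)=\|x\|/(1+a\theta(\hat x))$, $\varphi(0)=0$, with $0<a<1$. This level is contained in $O_n$. Since $\varphi(x+t\hat x)\geq\varphi(x)+2t/3$ for $t>0$, and $\hat x$ is continuous, \eqref{eq-crit} holds near each of its points. So Lemma \ref{lem-barrier}(a) applies.

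Near a singular point, each enlargement contains all nonzero vectors. The connected singular set $Z_n$ is thus contained in one stable class. If $\tau$ satisfies the conclusions of Theorem \ref{thm2}, it takes a constant value $c_n$ on $Z_n$. It increases strictly along the radial segments which cross $O_{n+1}$ from $Z_{n+1}$ to $Z_n$, so $c_{n+1}<c_n$. But $Z_{n+1}$ and $Z_n$ are at distance zero, because $\inf\theta=0$. Each neighborhood of $0$ contains both sets for large $n$, so $\tau$ is uniformly continuous on none.
\end{proof}

\end{document}
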